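\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\sfD}{{\mathsf D}}
\newcommand{\sfL}{{\mathsf L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\bb}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

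\title[The least curvature of a natural connection]{The least curvature of a natural connection on the quantum bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level $N$ quantum spaces of a closed prequantized symplectic manifold $(M,\omega)$ form a bundle over the space of compatible almost complex structures. Foth and Uribe showed that the curvature of its $L^2$ connection does not become central as $N\to\infty$. We determine how close to central the curvature can be made by any natural unitary connection that differs from the $L^2$ connection by at most a small multiple of $N$. The smallest distance from the scalars has order exactly $1/N$ if $c_1(M)$ is a real multiple of $[\omega]$, and order exactly $1$ otherwise. The lower bounds require no symbol calculus for the connection. They also give a sharp quantitative form of the Groenewold--van Hove theorem.
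\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $L\to M$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. We ask how nearly the quantum states of $M$ can be made independent of the almost complex structure that defines them.

Let $\calJ$ be the space of compatible almost complex structures. Each $J\in\calJ$ gives a metric $g=\omega(\cdot,J\cdot)$ and an operator $\Box=\nabla^*\nabla-nN$ on sections of $L^{\otimes N}$. By \cite{GU} and \cite[Cor.~1.2]{MM},
\begin{equation}\label{gap}
\operatorname{Spec}\Box\subset[-C,C]\cup[2N-C,\infty),
\end{equation}
with $C$ independent of $N$ and locally uniform in $J$. The quantum space $\calE_{J,N}$ is spanned by the eigensections with eigenvalue less than $N$. For integrable $J$ and large $N$ it is the space of holomorphic sections. We write $\Pi$ for the orthogonal projector onto it, $T(f)=\Pi f\Pi$, and $\hbar=1/N$.

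These spaces form a bundle $\calE_N$ over the open set $\calU_N\subset\calJ$ where $N\notin\operatorname{Spec}\Box$. Every $J$ lies in $\calU_N$ for large $N$. The identity component $\calG$ of the group of unitary automorphisms of $(L,\nabla)$ acts on $\calE_N$, covering the action of Hamiltonian diffeomorphisms on $\calJ$. A connection is \emph{natural} if it is $\calG$-invariant. The basic example is the $L^2$ connection $D=\Pi\circ d$, whose curvature we denote by $\Upsilon$.

Ginzburg and Montgomery \cite{GM} asked for a natural projectively flat connection. They proved that there is none if some $J$ has a positive-dimensional group of Hamiltonian symmetries acting non-trivially on its quantum space. Their theorem says nothing about approximate flatness. Foth and Uribe \cite{FU1} (see also \cite{FU2}) settled the semi-classical question for $D$. Assuming that the projectors are Hermite Fourier integral operators, they showed that $\Upsilon(A,B)$ is, up to normalization, the Toeplitz operator with symbol
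\[
\chi_{A,B}(x)=\tr(A_xJ_xB_x),\qquad A,B\in T_J\calJ,
\]
with an error $O(N^{-1/2})$ in the normalized Hilbert--Schmidt norm. Ma and Zhang \cite{MZ} obtained full Toeplitz expansions of such curvatures, and Ioos \cite{Io} described parallel transport for the spaces used here. On a different bundle, the half-form quantization of a K\"ahler manifold, Charles \cite{Ch} found a natural connection with curvature $O(1/N)$. Andersen and Rasmussen \cite{AR} constructed Hitchin connections when $c_1(M)$ is proportional to $[\omega]$, and asked how far they are from being projectively flat.

These asymptotic results concern particular connections. Here we optimize over the connection.

\bigskip\noindent
{\bf The curvature of the $L^2$ connection.}
\medskip

We start from the following form of the theorem of Foth and Uribe. All norms of operators in this paper are operator norms.

\begin{theorem}\label{L2}
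For every $J\in\calJ$ there are $k$ and $C$ such that, for large $N$ and all $A,B\in T_J\calJ$,
\[
\bigl\|\Upsilon(A,B)+\tfrac i8\,T(\chi_{A,B})\bigr\|\le \frac CN\,\norm{A}_{C^k}\norm{B}_{C^k}.
\]
\end{theorem}

In view of \cite{FU2,MZ,Ch,Io}, this statement should be regarded as essentially known. We give a short proof from \eqref{gap} alone, since the estimates in it are needed later.

\bigskip\noindent
{\bf The least curvature of a natural connection.}
\medskip

Any natural unitary connection has the form $D'=D+b$, where $b$ is an invariant one-form with skew-Hermitian values. Let $\Upsilon'$ be its curvature. At a point $J$, put
\[
\norm{b}_k=\sup_{A}\norm{b(A)},\qquad
|\Upsilon'|_k=\sup_{A,B}\ \inf_{c\in\bbC}\norm{\Upsilon'(A,B)-c\,I},
\]
where $A,B$ range over the $C^k$ unit ball of $T_J\calJ$. Thus $|\Upsilon'|_k$ measures the failure of projective flatness. Define
\[
\varrho_N=\begin{cases}1/N&\text{if } c_1(M)\in\bbR[\omega]\text{ in }H^2(M,\bbR),\\ 1&\text{otherwise.}\end{cases}
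\]

\begin{theorem}\label{Main}
\textup{(a)} There are natural unitary connections $D+b_N$ on $\calE_N\to\calU_N$ with the following property. For every $J$ there are $k$ and $C$ such that $\norm{b_N}_k\le C$ and $|\Upsilon'|_k\le C\varrho_N$ for large $N$.

\textup{(b)} For every $J$ and every $k$ there is $\delta>0$ with the following property. If $N\ge1/\delta$, then every natural unitary connection $D+b$ on $\calE_N$, defined near $J$, satisfies
\[
\norm{b}_k\le\delta N\quad\Longrightarrow\quad|\Upsilon'|_k\ge\delta\varrho_N .
\]
\end{theorem}

\medskip\noindent{\bf Remarks:}
\begin{enumerate}
\item Within this class of connections, the semi-classical form of the question of \cite{GM} has a positive answer exactly when $c_1(M)\in\bbR[\omega]$. Exact projective flatness is impossible for large $N$ on every $M$, whether or not it has symmetries.
\item In (b), nothing is assumed about the form of $b$. It need not be local or Toeplitz, and the connections for different $N$ need not be related.
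\item The bound on $b$ is the correspondence principle. It says that parallel transport along the orbit of a Hamiltonian $f$ is generated by an operator close to $T(f)$; see \eqref{Qdef}. The proof of (b) uses only the restriction of the connection to the orbit of $J$, and for that statement $\delta N$ cannot be replaced by $CN$. Indeed, a free orbit carries a natural projectively flat connection \cite[\S2]{GM}. It is given by $Q(f)=0$ in \eqref{Qdef} for $f$ of mean zero, so that $b=O(N)$.
\item The proof of (b) uses unitarity and the operator norm. We do not know whether (b) holds for non-unitary connections, or with the curvature measured in the Hilbert--Schmidt norm.
\end{enumerate}

\bigskip\noindent
{\bf The error in Dirac's rule.}
\medskip

Define $\xi_f$ by $\iota_{\xi_f}\omega=-df$, and let $\{f,g\}=\xi_fg$. The proof of Theorem \ref{Main} also gives the following.

\begin{corollary}\label{Dirac}
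Let $Q_N$ be linear maps from $C^\infty(M,\bbR)$ to the Hermitian operators on $\calE_{J,N}$, with $Q_N(f)-T(f)\to0$ uniformly on the $C^k$ unit ball. Then for some $c>0$ and all large $N$,
\[
\sup_{\norm{f}_{C^k},\,\norm{g}_{C^k}\le1}
\bigl\|[Q_N(f),Q_N(g)]+i\hbar\,Q_N(\{f,g\})\bigr\|\ge c\,\hbar^2\varrho_N .
\]
This order is attained for suitable $k$ and $Q_N$.
\end{corollary}

Charles and Polterovich \cite{CP} constructed quantizations with error $O(\hbar^3)$ under a weaker topological condition, with the Hilbert spaces allowed to change. They also note \cite[\S1.2]{CP} that for K\"ahler quantizations the error cannot be $O(\hbar^4)$. Corollary \ref{Dirac} applies to arbitrary $o(1)$ perturbations of $T$, for which no asymptotic expansion is available.

\section{Proof of Theorem \ref{L2} and Theorem \ref{Main}(a)}

Fix $J$ and put $\eps=N^{-1/2}$ and $\calL=\Box/2N$. Each estimate in this section involves only finitely many derivatives of the data.

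\subsection{Preliminaries on the projectors}

Let $\calP$ consist of the finite sums of products of three kinds of factors: smooth functions, the scalar $\eps$, and operators $\eps\nabla_Y$ with $Y$ a vector field of type $(1,0)$ or $(0,1)$. A product is \emph{even} or \emph{odd} according to the total number of factors of the last two kinds. Its \emph{weight} is the number of fields of type $(1,0)$ minus the number of type $(0,1)$. We have
\begin{equation}\label{rel}
[\eps\nabla_Y,\eps\nabla_{Y'}]=-i\omega(Y,Y')+\eps\cdot\eps\nabla_{[Y,Y']},\qquad[\eps\nabla_Y,f]=\eps\,Yf .
\end{equation}
In a local frame of $T^{1,0}M$ with $g(Z_j,\bar Z_k)=\delta_{jk}$, let $\beta_j=\eps\nabla_{\bar Z_j}$ and $\beta_j^+=-\eps\nabla_{Z_j}$. Modulo multiples of $\eps$, these are annihilation and creation operators, and $\calL=\sum\beta_j^+\beta_j$. Hence, for a product $V$ of weight $k$,
\begin{equation}\label{weight}
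[\calL,V]=kV+\eps V',
\end{equation}
where $V'\in\calP$ has parity opposite to that of $V$. For $W\in\calP$, let $\sigma(W)\in C^\infty(M)$ be its vacuum expectation. This is the constant term obtained by moving all the $\beta_j$ to the right and setting $\eps=0$.

Every $W\in\calP$ satisfies $\norm{W\varphi}\le C\norm{(\calL+1)^m\varphi}$ for some $m$. This follows by induction on the order from \eqref{rel} and $\norm{\eps\nabla\varphi}^2=\inner{(2\calL+n)\varphi}{\varphi}$. By \eqref{gap}, $\calL\Pi=O(\eps^2)$. If $\beta=\eps\nabla_Y$ with $Y$ of type $(0,1)$, then $(\calL+1)\beta\Pi=\beta\calL\Pi+\eps V'\Pi$. So for all $W\in\calP$,
\begin{equation}\label{basic}
W\Pi=O(1),\qquad W\calL\Pi=O(\eps^2),\qquad W\beta\Pi=O(\eps).
\end{equation}

\begin{lemma}\label{compress}
If $W\in\calP$ is odd, then $\Pi W\Pi=O(\eps)$. If $W$ is even, then $\Pi W\Pi=T(\sigma(W))+O(\eps^2)$.
\end{lemma}
\begin{proof}
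If $V$ has weight $k$, then $k\,\Pi V\Pi=-\eps\,\Pi V'\Pi+O(\eps^2)$ by \eqref{weight}. An odd product has non-zero weight or contains a factor $\eps$, which proves the first claim. It follows that an even product which has non-zero weight, or contains a factor $\eps$, contributes $O(\eps^2)$. Any other even product $V$ can be reordered as the sum of $\sigma(V)$, of terms $\beta'^*U\beta$ with $\beta,\beta'$ as in \eqref{basic} and $U\in\calP$, and of $\eps$ times an odd element. The last two kinds of terms contribute $O(\eps^2)$.
\end{proof}

Since $[\calL,f]\Pi=O(\eps)$, the gap \eqref{gap} gives
\begin{equation}\label{mult}
(1-\Pi)f\Pi=O(\eps),\qquad\text{hence}\qquad T(f)T(g)=T(fg)+O(\hbar).
\end{equation}

\subsection{The curvature of $D$}

Let $\delta_A$ denote differentiation in the direction $A\in T_J\calJ$, and put $X_A=(\delta_A\Pi)\Pi=(1-\Pi)X_A$. Then
\[
\Upsilon(A,B)=\Pi[\delta_A\Pi,\delta_B\Pi]\Pi=X_A^*X_B-X_B^*X_A .
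\]
The volume form does not depend on $J$, and the inverse metric varies by $JA$. With $s^A_{jk}=g(JAZ_j,Z_k)$ we therefore have
\[
\delta_A\calL=-\tfrac12\sum_{j,k}\bigl(\bar s^A_{jk}\,\beta_j^+\beta_k^++s^A_{jk}\,\beta_j\beta_k\bigr)+\eps\cdot(\text{odd}).
\]
Let $Y_A=(\delta_A\calL)\Pi$. By \eqref{weight} and \eqref{basic}, $Y_A=O(1)$ and $(\calL-2)Y_A=O(\eps)$. Differentiating $[\calL,\Pi]=0$ gives $\calL X_A-X_A\calL\Pi=-(1-\Pi)Y_A$. Let $\phi(t)=1/t$ for $t\ge\frac12$ and $\phi(t)=0$ otherwise. Then
\begin{equation}\label{XA}
X_A=-\phi(\calL)Y_A+O(\eps^2)=-\tfrac12Y_A+O(\eps).
\end{equation}
Since $\phi(t)^2=\frac14-\frac14(t-2)+O((t-2)^2)$,
\[
X_A^*X_B=\tfrac14Y_A^*Y_B-\tfrac14Y_A^*(\calL-2)Y_B+O(\eps^2).
\]
Lemma \ref{compress} applies to both terms. The vacuum expectation of $\delta_A\calL\,(\calL-2)\,\delta_B\calL$ is zero. That of $\delta_A\calL\,\delta_B\calL$ is
\[
\tfrac12\sum_{j,k}s^A_{jk}\bar s^B_{jk}=\tfrac12\tr\bigl(BA|_{T^{1,0}}\bigr)=\tfrac14\bigl(\tr(AB)-i\chi_{A,B}\bigr).
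\]
Thus $X_A^*X_B=\frac1{16}T(\tr(AB)-i\chi_{A,B})+O(\hbar)$. As $\chi_{A,B}$ is antisymmetric in $A,B$, Theorem \ref{L2} follows. \qed

\medskip
We also need that $T(f)$, for fixed real $f$, is almost parallel:
\begin{equation}\label{DT}
D_AT(f)=X_A^*f\Pi+\Pi fX_A=O(\hbar).
\end{equation}
Indeed, \eqref{mult} and \eqref{XA} give $\Pi fX_A=-\frac12\bigl(\Pi fY_A-T(f)\Pi Y_A\bigr)+O(\eps^2)$. Both terms are $O(\eps^2)$ by Lemma \ref{compress}.

\subsection{Correcting the connection}

If $c_1(M)\notin\bbR[\omega]$, Theorem \ref{Main}(a) holds with $b_N=0$. Otherwise we use the following lemma. Its proof rests on the canonical bundle of the family, which plays a similar role in \cite{Ch,AR}.

\begin{lemma}\label{primitive}
If $c_1(M)\in\bbR[\omega]$, there is a $\calG$-equivariant one-form $\alpha$ on $\calJ$, with values in $C^\infty(M,\bbR)$, such that $d\alpha(A,B)-\frac18\chi_{A,B}$ is constant on $M$ for all $A,B$.
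\end{lemma}
\begin{proof}
The bundle $T^{1,0}M$ over $\calJ\times M$ has an invariant unitary connection. It is obtained by applying the projector $\frac12(1-iJ)$ to the Levi-Civita connection along $M$, and to the trivial connection along $\calJ$. Let $-i\Theta$ be the curvature of its determinant. The form $\Theta$ is closed. Its component along $\calJ$ is $\frac14\chi$, and its component $\Theta_J$ along $M$ represents $2\pi c_1(M)=c[\omega]$.

Let $\eta_J$ be the coexact one-form on $M$ with $d_M\eta_J=\Theta_J-c\,\omega$. Regarding $\eta$ as a form on $\calJ\times M$, we get
\[
\Theta-c\,\omega-d\eta=\vartheta+\tfrac14\chi,
\]
with $\vartheta$ of mixed type. This form is closed, so $d_M\vartheta=0$ and $d_\calJ\vartheta$ is $d_M$-exact. Thus $[\vartheta]$ is a closed invariant one-form on $\calJ$ with values in $H^1(M,\bbR)$. Since $\calJ$ is contractible, it is the differential of a function $m:\calJ\to H^1(M,\bbR)$.

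For $\gamma\in\calG$, the difference $m(\gamma J)-m(J)$ does not depend on $J$, and so defines a homomorphism $\calG\to H^1(M,\bbR)$. Its derivative vanishes on constants and on Poisson brackets, hence identically by Lemma \ref{brackets}. So $m$ is invariant.

Add to $\eta_J$ the harmonic representative of $m(J)$, with the sign that makes $[\vartheta]=0$. Then $\vartheta=2d_M\alpha$ for a unique $\alpha$ whose values have mean zero, and $\alpha$ is equivariant. The form $\Theta-c\,\omega-d\eta-2d\alpha=\frac14\chi-2d_\calJ\alpha$ is closed and has components only along $\calJ$. It is therefore constant along $M$.
\end{proof}

Take $b_N=iT(\alpha)$. By \eqref{mult}, \eqref{DT} and Theorem \ref{L2},
\[
\Upsilon'(A,B)=iT\bigl(d\alpha(A,B)-\tfrac18\chi_{A,B}\bigr)+O(\hbar).
\]
This is a scalar up to $O(\hbar)$, which proves Theorem \ref{Main}(a). \qed

\section{Proof of Theorem \ref{Main}(b) and Corollary \ref{Dirac}}

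A connection with small curvature gives an approximate representation of the Poisson algebra. We attach to this representation a line bundle of ground states, and compute its Chern class in two ways.

Several of the tools are borrowed. The operator in \S\ref{SecVac} is a family version of the spectral localizer \cite{LS}. Approximate ladder operators were used in \cite{IKP} to study quantizations of the sphere. The contradiction in \S\ref{SecGro} is a form of Groenewold's \cite{Gr}, and the connection in \S\ref{SecEnd} is modelled on Fedosov's \cite{Fe}.

\subsection{Preliminaries on natural connections}

Put $\bb fg=-i\{f,g\}$, and let $\av f$ be the mean of $f$. Let $A_f$ be the Lie derivative of $J$ along $\xi_f$, and let $P(f)=f-i\hbar\nabla_{\xi_f}$. The operators $\rho(f)=iNP(f)$ generate the action of $\calG$ and satisfy $[\rho(f),\rho(g)]=\rho(\{f,g\})$. We have $\delta_{A_f}\Pi=[\rho(f),\Pi]$, so by \eqref{XA}
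\begin{equation}\label{KS}
(1-\Pi)P(f)\Pi=O(\hbar).
\end{equation}
Given a natural unitary connection $D'=D+b$, define Hermitian operators on $\calE_{J,N}$ by
\begin{equation}\label{Qdef}
Q(f)=\Pi P(f)\Pi-i\hbar\,b(A_f).
\end{equation}
Thus $iNQ(f)\psi$ is the covariant derivative of $e^{t\rho(f)}\psi$ at $t=0$. We extend $Q$ complex linearly and put
\[
K(f,g)=\hbar^{-1}[Q(f),Q(g)]-Q(\bb fg).
\]
Then
\begin{equation}\label{Kcurv}
K(f,g)=-\hbar\,\Upsilon'(A_f,A_g).
\end{equation}
To see this, trivialize $\calE_N$ over a two-parameter family in $\calJ$ by the maps $e^{s\rho(f)}e^{t\rho(g)}$. By invariance, the connection form is
\[
iN\bigl(Q(f+t\{f,g\}+O(t^2))\,ds+Q(g)\,dt\bigr).
\]
Its curvature at the origin is $-iNQ(\{f,g\})-N^2[Q(f),Q(g)]=-NK(f,g)$.

We write $Q^0$ for the map \eqref{Qdef} with $b=0$. By Lemma \ref{compress} and Theorem \ref{L2}, $Q^0(f)=T(f)+O(\hbar)$, and the corresponding $K$ is $O(\hbar)$.

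From now on $N$ runs through an infinite set of integers. All estimates are uniform for functions in bounded subsets of $C^\infty(M)$.

\begin{proposition}\label{nogo}
Let $Q=Q_N$ be continuous linear maps from real functions to Hermitian operators on $\calE_{J,N}$. Suppose that $Q(f)=T(f)+o(1)$, and that $K(f,g)$ is within $O(\kappa)$ of a scalar, where $\kappa=\kappa_N$.
\begin{enumerate}
\item[(i)] It is impossible that $\kappa=o(\hbar^2)$.
\item[(ii)] If $\kappa=o(\hbar)$, then $c_1(M)\in\bbR[\omega]$.
\end{enumerate}
\end{proposition}

If Theorem \ref{Main}(b) failed, there would be connections at levels $N\to\infty$ with $\norm{b}_k=o(N)$ and $|\Upsilon'|_k=o(\varrho_N)$. By \eqref{Kcurv} they would satisfy the hypotheses of the proposition with $\kappa=o(\hbar\varrho_N)$, a contradiction. The lower bound in Corollary \ref{Dirac} follows in the same way.

The scalars can be removed. Let $\tau$ be the normalized trace. Commutators are traceless, so $\tau(Q^0(\bb fg))=O(\hbar)$. Lemma \ref{brackets} then gives $\tau(T(f))=\av f+O(\hbar)$. Replace $Q(f)$ by $\av f I$ plus the traceless part of $Q(f-\av f)$. We still have $Q(f)=T(f)+o(1)$, and now $K$ is traceless. So we may assume
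\begin{equation}\label{hyp}
Q(1)=I,\qquad Q(f)=T(f)+o(1),\qquad K(f,g)=O(\kappa).
\end{equation}
Applied to the connections of Theorem \ref{Main}(a), this normalization proves the last sentence of Corollary \ref{Dirac}. It remains to prove Proposition \ref{nogo} under \eqref{hyp}.

\subsection{Vacuum vectors}\label{SecVac}

In this subsection we assume only that $\kappa\to0$. By \eqref{mult}, $Q(f)Q(g)=Q(fg)+o(1)$. Hence, for real $f$ and smooth $u$,
\begin{equation}\label{fc}
\begin{split}
u(Q(f))&=Q(u\circ f)+o(1),\\
\hbar^{-1}[u(Q(f)),Q(g)]&=Q\bigl(u'(f)\bb fg\bigr)+o(1).
\end{split}
\end{equation}
These are clear for polynomials $u$. They follow in general by approximation, since $\norm{[u(X),Y]}\le C\norm{u}_{C^2}\norm{[X,Y]}$ for Hermitian $X$ of bounded norm.

Apply Moser's argument to the exponential maps. For each unitary frame at each $x\in M$, this gives coordinates $z$ centred at $x$ with $\omega=i\sum dz_j\wedge d\bar z_j$ and with $dz_j$ of type $(1,0)$ at $x$. They depend smoothly and $U(n)$-equivariantly on the frame, and are defined for $|z|<10r$ with $r>0$ small. In them,
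\[
\bb fg=\sum_j\bigl(\del_{\bar z_j}f\,\del_{z_j}g-\del_{z_j}f\,\del_{\bar z_j}g\bigr).
\]
Let $B_s=\{|z|<sr\}$. Let $\zeta_s$ be a radial cutoff, equal to $1$ on $B_s$ and supported in $B_{s+1/2}$. Let $h_s\in C^\infty(M)$ be a non-decreasing function of $|z|$, equal to $|z|^2$ on $B_s$ and constant outside $B_{s+1}$. Put
\[
\zeta=\zeta_1,\qquad h=h_5,\qquad a_j=\hbar^{-1/2}Q(\zeta\bar z_j).
\]
In statements about sequences, $x$ may depend on $N$, and we may pass to subsequences. The resulting estimates are therefore uniform in $x$.

A bounded sequence $\varphi$ is \emph{concentrated at $x$} if $\int h|\varphi|^2\to0$. In that case
\begin{equation}\label{conc}
Q(f)\varphi=f(x)\varphi+o(1),\qquad[a_j,a_k^*]\varphi=\delta_{jk}\varphi+o(1),\qquad[a_j,a_k]\varphi=o(1),
\end{equation}
and the spectral measure of $Q(h)$ in $\varphi$ concentrates at $0$. We call $\varphi$ a \emph{vacuum at $x$} if, in addition, $a_j\varphi=o(1)$ for all $j$.

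Trivialize $L^{\otimes N}$ over the chart by radial parallel transport from $x$. Let $u_x$ be the normalized section proportional to $\zeta_{1/2}\,e^{-N|z|^2/2}$. The lines $\bbC u_x$ form a bundle over $M$ isomorphic to $L^{\otimes N}$.

\begin{lemma}\label{gauss}
We have $\Pi u_x=u_x+o(1)$. For $Q=Q^0$, the sequence $\Pi u_x$ is a vacuum at $x$, and every vacuum at $x$ is within $o(1)$ of $\bbC u_x$.
\end{lemma}
\begin{proof}
On $B_1$,
\begin{equation}\label{osc}
\eps\nabla_{\del/\del\bar z_j}=\eps\bigl(\del_{\bar z_j}+\tfrac N2z_j\bigr),\qquad
\eps^{-1}P(\zeta\bar z_j)=\eps\bigl(\del_{z_j}+\tfrac N2\bar z_j\bigr).
\end{equation}
These are the $2n$ annihilation operators of a harmonic oscillator on $L^2(\bbC^n)$ with gap $1$ and ground state $e^{-N|z|^2/2}$. Since $\del/\del\bar z_j$ has type $(0,1)$ at $x$, we get $\calL u_x=O(\eps)$, and so $\Pi u_x=u_x+O(\eps)$. By the adjoint of \eqref{KS}, $Q^0(\zeta\bar z_j)\Pi u_x=\Pi P(\zeta\bar z_j)u_x+O(\hbar)=O(\hbar)$.

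Now let $\varphi$ be a vacuum. By \eqref{KS}, the second operator in \eqref{osc} sends $\varphi$ to $o(1)$ on $B_1$. So does the first. Indeed, $\zeta\,\del/\del\bar z_j$ is the sum of a field of type $(0,1)$, to which \eqref{basic} applies, and a field $Y$ vanishing at $x$. For the latter, $\norm{\eps\nabla_Y\varphi}^2=o(1)$ by Lemma \ref{compress} and concentration. The same estimates hold for $\zeta_{1/2}\varphi=\varphi+o(1)$, and the gap of the oscillator finishes the proof.
\end{proof}

The map $Q$ need not be close to $Q^0$ at the scale $\sqrt\hbar$, so its vacua cannot be found by perturbation. We count them by an index. Let $S=\bigwedge T^{0,1}M$, with degree operator $\deg$ and grading $\gamma=(-1)^{\deg}$.

\begin{proposition}\label{vac}
For large $N$ there is a line subbundle $\calW$ of $\calE_{J,N}\otimes S\to M$, with $c_1(\calW)=Nc_1(L)$, such that $\varphi\otimes1$ is within $o(1)$ of $\calW_x$ for every vacuum $\varphi$ at $x$.
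\end{proposition}
\begin{proof}
Let $e_j$ be exterior multiplication by $\del/\del\bar z_j$ on $S_x$. Choose a smooth $\theta:\bbR\to[0,1]$ with $\theta(t)=0$ for $t\le r^2/4$ and $\theta(t)=1$ for $t\ge r^2$. Write $\hat\theta=\theta(Q(h))$. For $|\mu|\le\frac12$, define Hermitian operators on $\calE_{J,N}\otimes S_x$ by
\[
\sfD=\sqrt\hbar\sum_j(e_ja_j+e_j^*a_j^*),\qquad\sfL_\mu=\sfD+\gamma(\mu-\hat\theta).
\]
They do not depend on the frame at $x$.

\smallskip\noindent\emph{Step 1: an identity.}
By \eqref{fc}, $\sfL_\mu^2=T\bigl(\zeta^2|z|^2+(\mu-\theta\circ h)^2\bigr)+o(1)$. This symbol vanishes only when $\mu=0$, and then only at $x$. So if $\varphi$ is a unit sequence with $\sfL_\mu\varphi\to0$, then $\mu\to0$ and $\varphi$ is concentrated at $x$. For concentrated $\varphi$ we claim that
\begin{equation}\label{square}
\norm{\sfL_\mu\varphi}^2=\hbar\sum_j\norm{a_j\varphi}^2+\hbar\inner{\deg\varphi}{\varphi}+\norm{(\mu-\hat\theta)\varphi}^2+o(\hbar).
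\end{equation}
Expanding $\sfD^2$ and using \eqref{conc} gives the first two terms. The cross term in $\sfL_\mu^2$ is $-\gamma[\hat\theta,\sfD]$. It contributes $o(\hbar)$ by \eqref{fc}, since $\theta'\circ h$ vanishes near $x$.

\smallskip\noindent\emph{Step 2: a gap for $\sfL_0$.}
Let $\sfL_0\varphi=t\sqrt\hbar\,\varphi$, with $\norm\varphi=1$ and $|t|\le1$. By \eqref{square}, $\hat\theta\varphi=O(\sqrt\hbar)$. The spectral measure of $Q(h)$ in $\varphi$ gives mass $o(1)$ to the support of $\theta$, so $\inner{\hat\theta\varphi}{\varphi}=o(\sqrt\hbar)$. Since $\gamma\sfD$ is skew-Hermitian,
\[
t\sqrt\hbar\,\inner{\varphi}{\gamma\varphi}=\operatorname{Re}\inner{\sfL_0\varphi}{\gamma\varphi}=-\inner{\hat\theta\varphi}{\varphi}=o(\sqrt\hbar).
\]
If $t$ stays away from $0$, then half the mass of $\varphi$, up to $o(1)$, lies in odd degree. In that case \eqref{square} gives $t^2\ge\frac12-o(1)$. Hence all eigenvalues of $\sfL_0$ in $[-\frac23\sqrt\hbar,\frac23\sqrt\hbar]$ are $o(\sqrt\hbar)$. The corresponding spectral subspaces form a vector bundle $\calW$ over $M$.

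By \eqref{square}, every unit sequence in $\calW_x$ equals $\varphi\otimes1+o(1)$ for a vacuum $\varphi$. Conversely, let $\varphi$ be a vacuum. Choose a smooth $u$ with $u(0)=1$ and $u\theta=0$, and let $\varphi'=u(Q(h))\varphi=\varphi+o(1)$. Then $\hat\theta\varphi'=0$, and $a_j\varphi'=o(1)$ by \eqref{fc}. So $\sfL_0(\varphi'\otimes1)=o(\sqrt\hbar)$, and $\varphi\otimes1$ is within $o(1)$ of $\calW_x$.

\smallskip\noindent\emph{Step 3: $\calW$ is an index.}
Let $\mu_0=\sqrt\hbar/4$. For large $N$, $\sfL_\mu$ is invertible when $\mu_0\le|\mu|\le\frac12$. Indeed, a unit sequence in its kernel would be concentrated, and \eqref{square} would give $0\ge\mu^2(1-o(1))-o(\hbar)$.

Let $\pi_\calW$ be the projector onto $\calW$. By Step 2, $\gamma\pi_\calW=\pi_\calW+o(1)$. Consider
\[
\sfL_0\pm\mu_0\bigl(s\gamma+(1-s)\pi_\calW\bigr),\qquad0\le s\le1,
\]
in the splitting $\calW\oplus\calW^\perp$. The first diagonal block is $\pm\mu_0+o(\sqrt\hbar)$. The second has singular values at least $(\frac23-\frac14)\sqrt\hbar$. The off-diagonal blocks are $o(\sqrt\hbar)$. So these operators are invertible. Write $\operatorname{pos}$ for the bundle of positive spectral subspaces of an invertible family. Homotopy invariance gives
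\begin{equation}\label{index}
[\calW]=[\operatorname{pos}\sfL_{1/2}]-[\operatorname{pos}\sfL_{-1/2}]\quad\text{in }K^0(M).
\end{equation}

\smallskip\noindent\emph{Step 4: comparison with $Q^0$.}
The operators $\sfL_{\pm1/2}$ have inverses bounded uniformly in $N$, by Step 1. They change by $o(1)$ when $Q$ is replaced by $Q^0$. So the right side of \eqref{index} is the same for $Q$ and $Q^0$. For $Q^0$, Step 2 and Lemma \ref{gauss} show that $\calW_x$ is a line within $o(1)$ of $\bbC u_x\otimes1$. Therefore $[\calW]=[L^{\otimes N}]$ for both maps. This determines the rank and the Chern class of $\calW$.
\end{proof}

\subsection{The ground state and its first excitations}

From now on $\kappa=o(\hbar)$. Let $E$ be the lowest eigenvalue of $Q(h)$, and put $H=(Q(h)-E)/\hbar\ge0$. Testing on $\Pi u_x$ shows that $E=o(1)$. So bounded sequences in a spectral subspace $\{H\le C\}$ are concentrated at $x$.

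Say that $F$ has \emph{charge} $k$ if $\bb hF=kF$. Then $HQ(F)-Q(F)(H+k)=O(\kappa)$. Recall that $\norm X\le Cd^{-1}\norm{H_1X-XH_2}$ if $H_1,H_2$ are Hermitian with spectra at distance $d$ \cite{BDM}. It follows that
\begin{equation}\label{ladder}
1_{I'}(H)\,Q(F)\,1_I(H)=O(\kappa)\qquad\text{if }\operatorname{dist}(I',I+k)\ge\tfrac18 .
\end{equation}
The function $\zeta\bar z_j$ has charge $-1$. So $a_j=O(\kappa/\sqrt\hbar)$ on $\{H\le\frac12\}$, and every unit sequence in this subspace is a vacuum. By Proposition \ref{vac}, the subspace is a line $\Lambda_x$, and projection onto $\calW$ identifies $\Lambda$ with $\calW$. Thus
\begin{equation}\label{chern}
2\pi c_1(\Lambda)=N[\omega].
\end{equation}
Let $\psi\in\Lambda_x$ be a unit vector, and put $\lambda(F)=\inner{Q(F)\psi}{\psi}=F(x)+o(1)$. By \eqref{ladder},
\begin{equation}\label{lowest}
Q(F)\psi=\begin{cases}O(\kappa)&\text{if $F$ has charge $\le-1$},\\ \lambda(F)\psi+O(\kappa)&\text{if $F$ has charge $0$}.\end{cases}
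\end{equation}
Taking expectations of commutators in $\psi$, we obtain
\begin{align}
\lambda(\bb FG)&=O(\kappa)&&\text{if $F,G$ have charge $0$},\label{char}\\
\hbar\,\lambda(\bb{\bar F}F)&=\norm{Q(F)\psi}^2+O(\hbar\kappa)&&\text{if $F$ has charge $\ge1$}.\label{normsq}
\end{align}

We now compute the norm in \eqref{normsq} in a second way. Put $\del_jF=\bb{\zeta\bar z_j}F$. This operation lowers the charge by one, and equals $\del F/\del z_j$ on $B_1$. Products of the $\del_j$, and of the $a_j^*$, are taken in a fixed order.

\begin{lemma}\label{Fock}
If $F$ has charge $k\in\{1,2,3\}$ and $\kappa=o(\hbar^{k/2})$, then
\[
\norm{Q(F)\psi}=(1+o(1))\,\hbar^{k/2}\Bigl(\sum_{|\alpha|=k}\frac{|\lambda(\del^\alpha F)|^2}{\alpha!}\Bigr)^{1/2}+O(\kappa).
\]
\end{lemma}
\begin{proof}
By \eqref{ladder}, up to errors $o(1)$, $a_j$ maps $\{H\le C\}$ to $\{H\le C-\frac12\}$ and $a_j^*$ maps it to $\{H\le C+2\}$. Both are bounded on $\{H\le C\}$, uniformly in $N$. This follows by induction on $C$ in steps of $\frac12$. A bound for $a_j$ on $\{H\le C-\frac12\}$ gives one for $a_j^*$ there, since $[a_j,a_j^*]=O(1)$. By adjunction, that gives a bound for $a_j$ on $\{H\le C\}$.

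Fix a free ultrafilter. Let $\calF$ be the inner product space of bounded sequences lying in some $\{H\le C\}$, modulo those that tend to zero along the ultrafilter. The operators $a_j,a_j^*,H$ act on $\calF$. There they satisfy the canonical commutation relations, by \eqref{conc}, and $[H,a_j^*]=a_j^*$. Every vector is killed by all sufficiently long products of the $a_j$. Their joint kernel is $\bbC\psi$, by Proposition \ref{vac}. Hence $\calF$ is the polynomial Fock space. It has the orthonormal basis $a^{*\alpha}\psi/\sqrt{\alpha!}$, and $H$ is the number operator.

Return to finite $N$. For $|\alpha|=l\le k$, repeated use of \eqref{ladder} and $\norm{a_j}=O(\hbar^{-1/2})$ gives
\begin{equation}\label{window}
a^{*\alpha}\psi=\varphi_\alpha+O(\kappa\hbar^{-l/2}),
\end{equation}
with $\varphi_\alpha$ bounded and in $\{|H-l|\le l/8\}$. The error is $o(1)$, so $\varphi_\alpha$ represents the vector $a^{*\alpha}\psi$ of $\calF$. Also $Q(F)\psi=\varphi+O(\kappa)$ with $\varphi\in\{|H-k|\le\frac12\}$. Apply Parseval's identity in $\calF$ to $\varphi/\norm\varphi$. Since the ultrafilter is arbitrary, we get
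\[
\norm{Q(F)\psi}=(1+o(1))\Bigl(\sum_{|\alpha|=k}\frac{|\inner{Q(F)\psi}{a^{*\alpha}\psi}|^2}{\alpha!}\Bigr)^{1/2}+O(\kappa).
\]
Write $a^{*\alpha}\psi=a_j^*\varphi'$ with $\varphi'=a^{*\alpha'}\psi$ and $|\alpha'|=k-1$. Then
\[
\inner{Q(F)\psi}{a_j^*\varphi'}=\sqrt\hbar\,\inner{Q(\del_jF)\psi}{\varphi'}+\inner{a_j\psi}{Q(\bar F)\varphi'}+O(\kappa).
\]
Here $a_j\psi=O(\kappa/\sqrt\hbar)$. Since $\bar F$ has charge $-k$, \eqref{ladder} and \eqref{window} give $Q(\bar F)\varphi'=O(\kappa\hbar^{-(k-1)/2})=o(\sqrt\hbar)$. So the middle term is $O(\kappa)$. By induction on $k$, $\inner{Q(F)\psi}{a^{*\alpha}\psi}=\hbar^{k/2}\lambda(\del^\alpha F)+O(\kappa)$.
\end{proof}

In particular, suppose that $F$ has charge $2$ and equals $w^2$ near $x$, where $w=\sum c_jz_j$ and $\sum|c_j|^2=1$. Then Lemma \ref{Fock} and \eqref{normsq} give
\begin{equation}\label{zeropoint}
\lambda(\bb{\bar F}F)=2\hbar+o(\hbar).
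\end{equation}

\subsection{The obstruction of order $1/N$}\label{SecGro}

We prove Proposition \ref{nogo}(i). Suppose that $\kappa=o(\hbar^2)$. Let $t=|z_1|^2$ and $u=\zeta_{1/2}$, and consider
\[
F_1=z_1t\,u^2,\qquad F_2=z_1^2u,\qquad F_3=z_1^3u^2,
\]
which have charges $1$, $2$ and $3$. If $F$ is $z_1^k$ times a real function of $|z_1|^2,\dots,|z_n|^2$, then $\bb{\bar F}F=k\,\del_t|F|^2$. Since $|F_1|=|F_3|$, we have $\bb{\bar F_3}{F_3}=3\bb{\bar F_1}{F_1}$. So by \eqref{normsq},
\begin{equation}\label{three}
\norm{Q(F_3)\psi}^2=3\norm{Q(F_1)\psi}^2+o(\hbar^3).
\end{equation}

On the other hand, Lemma \ref{Fock} gives $\norm{Q(F_3)\psi}^2=6\hbar^3+o(\hbar^3)$. To apply the lemma to $F_1$, note that
\[
\del_1F_1=\del_t(t^2u^2)=\tfrac12\bb{\bar F_2}{F_2}.
\]
Hence $\lambda(\del_1F_1)=\hbar+o(\hbar)$ by \eqref{zeropoint}. For $j\ge2$, $\del_jF_1=\bb{\zeta t}{\del_jF_1}$ is a bracket of functions of charge zero, so $\lambda(\del_jF_1)=O(\kappa)$ by \eqref{char}. Thus $\norm{Q(F_1)\psi}^2=\hbar^3+o(\hbar^3)$. Now \eqref{three} says that $6=3$, a contradiction. \qed

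\subsection{The end of the proof}\label{SecEnd}

We prove Proposition \ref{nogo}(ii) by computing $c_1(\Lambda)$ from a curvature form.

\smallskip\noindent\emph{Step 1: moving the charts.}
Fix a unitary connection on $(TM,J)$, with curvature $R$. For $v\in T_xM$, let $v^\sharp$ be its horizontal lift to the frame bundle. As all the charts are symplectic, there is a unique real function $f_v$ on the chart at $x$ with
\[
f_v(x)=0,\qquad v^\sharp z_j+\{f_v,z_j\}=0\quad\text{for all }j.
\]
It does not depend on the frame, and $\xi_{f_v}(x)=v$. Multiply $f_v$ by $\zeta_7$, and subtract a multiple of a fixed radial bump supported in $B_8\setminus B_7$ to make its mean zero. We keep the name $f_v$ for the resulting function on $M$.

Let $\del_v$ denote differentiation in the centre $x$. Then $\del_vh+\{f_v,h\}=0$ on all of $M$. For vector fields $v,w$, put
\[
F=\del_vf_w-\del_wf_v-f_{[v,w]}+\{f_v,f_w\}.
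\]
This function has mean zero. On $B_7$, the operators $v^\sharp+\xi_{f_v}$ kill the $z_j$. Hence so does $[v^\sharp,w^\sharp]-[v,w]^\sharp+\xi_F$. It follows that
\[
F=c+q\quad\text{on }B_7,
\]
where $c$ is a constant and $q$ is the Hermitian quadratic form generating $\pm R(v,w)$. The two-form $\tr q$ represents $\pm2\pi c_1(M)$; the sign will not matter. Differentiating the identity $f_w(x)=0$ gives $(\del_vf_w)(x)=-\omega(v,w)$, and so $c=-\omega(v,w)$.

\smallskip\noindent\emph{Step 2: a connection on $\Lambda$.}
On the trivial bundle $M\times\calE_{J,N}$, consider the connection $\hat\nabla_v=\del_v+iNQ(f_v)$. Its curvature is $iNQ(F)+O(\kappa/\hbar)$, and $[\hat\nabla_v,Q(h)]=O(\kappa)$. Let $p$ be the projector onto $\Lambda$. The lowest eigenvalue of $Q(h)$ is separated from the others by at least $\hbar/2$, so
\begin{equation}\label{second}
[\hat\nabla_v,p]=O(\kappa/\hbar)=o(1).
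\end{equation}
Therefore the connection $p\hat\nabla$ on $\Lambda$ has curvature $iN\lambda(F)+o(1)$.

\smallskip\noindent\emph{Step 3: functions vanishing near $x$.}
We claim that there is a number $\nu=\nu_N$, independent of $x$, such that
\begin{equation}\label{far}
\lambda(G)=\nu\av G+O(\kappa)
\end{equation}
for every real $G$ of charge zero that vanishes on $B_4$.

The arguments leading to \eqref{lowest} and \eqref{char} apply equally to $h'=h_2$. They give a ground state $\psi'$ and a functional $\lambda'$. Both $\psi$ and $\psi'$ are vacua at $x$, so $|\inner{\psi}{\psi'}|\to1$. The function $G$ commutes with both $h$ and $h'$. By \eqref{lowest}, both vectors are eigenvectors of $Q(G)$ up to $O(\kappa)$, and hence $\lambda(G)=\lambda'(G)+O(\kappa)$.

Let $G_0$ be a real function of mean one supported outside $B_9$. By Lemma \ref{brackets}, $G-\av GG_0$ is a sum of a bounded number of brackets of functions supported outside $B_3$, all lying in a bounded set. These functions commute with $h'$. So \eqref{char} for $\lambda'$ gives $\lambda(G)=\av G\lambda(G_0)+O(\kappa)$. In particular, $\lambda(G_0)$ does not depend on the choice of $G_0$, up to $O(\kappa)$.

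Finally, keep $G_0$ fixed and let $x$ vary in a small open set. Then
\[
\del_v\lambda(G_0)=\tr\bigl([\hat\nabla_v,p]\,Q(G_0)\bigr)+\tr\bigl(p\,[\hat\nabla_v,Q(G_0)]\bigr).
\]
The first term is $O(\kappa)$ by \eqref{lowest} and \eqref{second}, since $[\hat\nabla_v,p]$ is off-diagonal. The second is $O(\kappa)$ because $\{f_v,G_0\}=0$. As $M$ is compact and connected, \eqref{far} follows.

\smallskip\noindent\emph{Step 4: the Chern class.}
Diagonalize $q=\sum q_j|w_j|^2$ in unitary linear coordinates $w_j$, and let $G_j=\zeta_4w_j^2$. Each $G_j$ has charge $2$, and $\bb{\bar G_j}{G_j}=4|w_j|^2$ on $B_4$. So
\[
G=F-c-\tfrac14\sum_jq_j\bb{\bar G_j}{G_j}
\]
is real, has charge zero, vanishes on $B_4$, and has mean $-c$. By \eqref{zeropoint} and \eqref{far},
\[
\lambda(F)=(1-\nu)c+\tfrac\hbar2\tr q+o(\hbar),
\]
uniformly in $x$ and in unit vectors $v,w$. Steps 1 and 2 now give
\[
2\pi c_1(\Lambda)=N(1-\nu)[\omega]\mp\pi c_1(M)+o(1)\quad\text{in }H^2(M,\bbR).
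\]
Comparing with \eqref{chern}, we find that $c_1(M)$ is a limit of real multiples of $[\omega]$. It is therefore such a multiple. This proves Proposition \ref{nogo}, and with it Theorem \ref{Main}(b) and Corollary \ref{Dirac}. \qed

\section{Example: surfaces and their products}

If $M$ is a surface, $H^2(M,\bbR)$ is one-dimensional and $\varrho_N=1/N$. The $L^2$ connection is then far from optimal, since a bounded correction reduces its projective curvature from order $1$ to order $1/N$. No connection covered by Theorem \ref{Main}(b) does better. Among surfaces, the theorem of \cite{GM} applies only to the sphere.

Now let $M=\Sigma_1\times\Sigma_2$, where $\Sigma_i$ has genus $g_i$ and area $2\pi d_i$. Then $c_1(M)\in\bbR[\omega]$ if and only if
\[
(1-g_1)\,d_2=(1-g_2)\,d_1 .
\]
So on $S^2\times S^2$ the least projective curvature has order $1/N$ when the two areas are equal. When they differ it has order $1$, and the $L^2$ connection is optimal up to a constant factor.

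These lower bounds arise in directions tangent to Hamiltonian orbits. They do not conflict with the projectively flat connections known over special finite-dimensional families, such as linear structures on a torus or Teichm\"uller space acting on a moduli space.

\appendix

\section{Sums of Poisson brackets}

The following fact is classical. We record the uniform version used above.

\begin{lemma}\label{brackets}
Let $U\subset M$ be open and connected, and let $C\subset U$ be compact. Every $f$ of mean zero supported in $C$ can be written as $\sum_{i=1}^m\{G_i,G_i'\}$ with $G_i,G_i'\in C_c^\infty(U)$. Here $m$ and the $G_i$ are fixed, and the $G_i'$ depend linearly and continuously on $f$.
\end{lemma}
\begin{proof}
Cover $C$ by finitely many Darboux cubes, relatively compact in $U$, whose union is connected. Use a partition of unity, and transfer mass between overlapping cubes with fixed bump functions. This writes $f$ as a sum of functions of mean zero, each compactly supported in one cube. Integrating in one variable at a time writes each of these as a sum of partial derivatives of functions compactly supported in the cube. A partial derivative is, up to sign, the bracket with the conjugate coordinate, which may be cut off outside the cube.
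\end{proof}

In \S\ref{SecEnd} the set $U$ is the complement of a closed ball around $x$. By compactness, finitely many pairs $(U,C)$ suffice for all $x\in M$.

\section{Notation Index}

\begin{itemize}
\item $\calE_N\to\calU_N\subset\calJ$: the quantum bundle. $\Pi$ is the projector onto a fibre, and $T(f)=\Pi f\Pi$.
\item $D$, $\Upsilon$: the $L^2$ connection and its curvature.
\item $D+b$, $\Upsilon'$: a natural unitary connection and its curvature.
\item $\hbar=\eps^2=1/N$. The rate $\varrho_N$ is $1/N$ or $1$.
\item $\bb fg=-i\{f,g\}$, and $\av f$ is the mean of $f$.
\item $Q$, $K$, $\kappa$: the quantization attached to a connection, its defect in Dirac's rule, and a bound for that defect.
\item $B_s$, $\zeta_s$, $h_s$: balls, cutoffs and potential wells centred at $x$.
\item $a_j$: the annihilation operators at $x$.
\item $\calW$, $\Lambda$: the line bundles of vacua and of ground states.
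\item $\psi$, $\lambda$: the ground state of $Q(h)$ and the expectation in it.
\end{itemize}

\begin{thebibliography}{BDM}

\bibitem[AR]{AR} J. E. Andersen and K. Rasmussen, \emph{A Hitchin connection for a large class of families of K\"ahler structures}, arXiv:1609.01395.

\bibitem[BDM]{BDM} R. Bhatia, C. Davis and A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem[Ch]{Ch} L. Charles, \emph{Semi-classical properties of geometric quantization with metaplectic correction}, Comm. Math. Phys. 270 (2007), 445--480.

\bibitem[CP]{CP} L. Charles and L. Polterovich, \emph{Asymptotic representations of Hamiltonian diffeomorphisms and quantization}, arXiv:2009.05856.

\bibitem[Fe]{Fe} B. V. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

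\bibitem[FU1]{FU1} T. Foth and A. Uribe, \emph{Remarks on the naturality of quantization}, arXiv preprint, October 2004.

\bibitem[FU2]{FU2} T. Foth and A. Uribe, \emph{The manifold of compatible almost complex structures and geometric quantization}, Comm. Math. Phys. 274 (2007), 357--379.

\bibitem[GM]{GM} V. L. Ginzburg and R. Montgomery, \emph{Geometric quantization and no go theorems}, arXiv:dg-ga/9703010.

\bibitem[Gr]{Gr} H. J. Groenewold, \emph{On the principles of elementary quantum mechanics}, Physica 12 (1946), 405--460.

\bibitem[GU]{GU} V. Guillemin and A. Uribe, \emph{The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. 1 (1988), 105--113.

\bibitem[Io]{Io} L. Ioos, \emph{Geometric quantization of symplectic maps and Witten's asymptotic conjecture}, arXiv:1810.03589.

\bibitem[IKP]{IKP} L. Ioos, D. Kazhdan and L. Polterovich, \emph{Almost representations of algebras and quantization}, arXiv:2005.11693.

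\bibitem[LS]{LS} T. Loring and H. Schulz-Baldes, \emph{The spectral localizer for even index pairings}, J. Noncommut. Geom. 14 (2020), 1--23.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. 240 (2002), 651--664.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, \emph{Superconnection and family Bergman kernels}, arXiv:math/0607404.

\end{thebibliography}

\end{document}
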